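\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{ex}{Example}

\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\Gn}{\mathcal G_n}
\newcommand{\Cnl}{\mathcal C_{n,\lambda}}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\pa}{par}

\begin{document}
\title{Local and global indegree sequences of labeled graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A15, 05A19, 05C30, 68Q17}

\begin{abstract}
Orient every edge of a graph on $\set{1,\ldots,n}$ towards its larger end. Shin and Zeng found a bijection on trees which turns the resulting indegree sequence into the one obtained by orienting the edges towards a root. We extend their bijection to all graphs. For breadth-first search, depth-first search or any other adaptive search, the extension preserves the connected components and turns the local indegree sequence into that of the search order. We also extend Cotterill's formula from trees to connected graphs of every cyclomatic number, and we count trees by indegrees and outdegrees jointly. Finally, we show that both of these counting problems are $\#$P-complete.
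\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If an oriented graph on $[n]:=\set{1,\ldots,n}$ has $e_i$ vertices of indegree $i$, its \emph{indegree sequence} is the partition $\lambda=1^{e_1}2^{e_2}\cdots$. The weight $\abs\lambda$ is the number of edges, and $e_0=n-\ell(\lambda)$, where $\ell(\lambda)$ is the number of parts. Let $\Gn$ be the set of simple graphs on $[n]$. The \emph{local orientation} of $G\in\Gn$ directs each edge towards its larger end, and we write $\type_{loc}(G)$ for its indegree sequence. A tree with a root $r$ also has a \emph{global orientation}, in which all edges point towards $r$.

While counting secant planes of curves, Cotterill \cite{Cot} conjectured that the number of trees on $[n]$ with local indegree sequence $\lambda\vdash n-1$ is
\begin{equation}\label{eq:cot}
N(n,\lambda):=\frac{(n-1)!^2}{\prod_{i\ge0}e_i!\,(i!)^{e_i}}.
\end{equation}
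This was proved by Du and Yin \cite{DY}. Shin and Zeng \cite{SZ} explained it by a bijection $\Phi_r$ from trees to trees rooted at $r$, which sends the local indegree sequence to the global one. Wagner \cite{Wag} then gave a short proof of \eqref{eq:cot}, extended it to rooted forests, and suggested that the bijection should extend to forests too. All of these results concern graphs without cycles.

For a graph with cycles we must first say what a global orientation is. A \emph{search} $S$ on $[n]$ visits the vertices of a graph one at a time, in an order $v_1,\ldots,v_n$. On visiting $v_i$ it learns the set $A_i$ of unvisited neighbors of $v_i$. It chooses
$$v_i=S(A_1,\ldots,A_{i-1})$$
among the unvisited vertices by an arbitrary deterministic rule. Direct each edge towards the end that is visited first, so that $v_i$ has indegree $\abs{A_i}$, and let $\type_S(G)$ be the resulting indegree sequence.

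We call $S$ a \emph{traversal from $r$} if $v_1=r$ and $v_i\in A_1\cup\cdots\cup A_{i-1}$ whenever this set contains an unvisited vertex. Breadth-first and depth-first search, with ties broken by labels, are traversals. On a tree, every traversal from $r$ produces the global orientation. Our main result is the following.

\begin{thm}\label{thm:main}
For every search $S$ on $[n]$ there is an explicit bijection $\Phi_S:\Gn\to\Gn$ such that, for all $G\in\Gn$,
\begin{enumerate}[\rm(i)]
\item $\type_{loc}(G)=\type_S(\Phi_S(G))$;
\item the components of $G$ and of $\Phi_S(G)$ have the same vertex sets;
\item if $S$ is a traversal from $r$ and $G$ is a tree, then $\Phi_S(G)=\Phi_r(G)$.
\end{enumerate}
\end{thm}

In particular, local and global indegree sequences are equidistributed on connected graphs, whichever search is used.

Our second result extends \eqref{eq:cot}. Let $\Cnl$ be the set of connected graphs on $[n]$ with local indegree sequence $\lambda$. These graphs have cyclomatic number $g=\abs\lambda-n+1$. Let $\alpha=(\alpha_1,\ldots,\alpha_n)$ be a uniformly random \emph{arrangement} of $\lambda$, that is, a sequence with $e_i$ entries equal to $i$ for each $i\ge0$. With $(x)_j=x(x-1)\cdots(x-j+1)$, define a linear functional on monomials in $y_0,y_1,\ldots$ by
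\begin{equation}\label{eq:av}
\av{y_{j_1}\cdots y_{j_k}}=
\begin{cases}
\mathbb E\,[(\alpha_1)_{j_1}\cdots(\alpha_k)_{j_k}]&\text{if }k\le n,\\
0&\text{if }k>n.
\end{cases}
\end{equation}
It extends to the ring $\mathcal R=\mathbb Q[y_0,y_1,\ldots][(1-y_1)^{-1}]$ by expanding in powers of $y_1$.

\begin{thm}\label{thm:genus}
Let $W_0,W_1,\ldots\in\mathcal R$ be given by the recursion \eqref{eq:rec} below, which does not involve $n$ or $\lambda$. For all $n\ge1$, $g\ge0$ and $\lambda\vdash n-1+g$ with $\ell(\lambda)\le n$,
\begin{equation}\label{eq:genus}
\abs{\Cnl}=n\,N(n,\lambda)\,\av{W_g}.
\end{equation}
For each fixed $g$, this can be evaluated in time polynomial in $n$.
\end{thm}

Here $W_0=y_0(1-y_1)$ and $\av{W_0}=1/n$, which gives \eqref{eq:cot}. Next, $W_1=\frac12y_0y_1y_2/(1-y_1)$, so the number of connected unicyclic graphs with local indegree sequence $\lambda\vdash n$ is
\begin{equation}\label{eq:uni}
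\frac n2\,N(n,\lambda)\sum_{k=2}^{n-1}\mathbb E\,[(\alpha_1-1)\,\alpha_1\alpha_2\cdots\alpha_k].
\end{equation}

Formula \eqref{eq:cot} is also limited in that it ignores the outdegrees. Call the pair (indegree, outdegree) of a vertex under the local orientation its \emph{bidegree}. The tree enumerator of Remmel and Williamson \cite{RW} records the bidegree of each individual label. For the multiset of bidegrees, special families have been counted: Postnikov \cite{Pos} counted the trees in which every vertex is a source or a sink, and increasing trees were counted by degrees in \cite{BFS} (see \cite{Jum} for explicit coefficients). Our third result covers every multiset.

\begin{thm}\label{thm:joint}
Let $(p_1,q_1),\ldots,(p_m,q_m)$ be pairs of nonnegative integers with $p_v+q_v\ge2$, of which $e_{ij}$ are equal to $(i,j)$. Put $n=2+\sum_v(p_v+q_v-1)$. The number of trees on $[n]$ whose non-leaf vertices have this multiset of bidegrees is
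\begin{equation}\label{eq:joint}
\frac1{\prod_{i,j}e_{ij}!\,(i!\,j!)^{e_{ij}}}
\sum_{\pi}(-1)^{m-\abs\pi}\,(n-2+\abs\pi)!\,
\prod_{B\in\pi}\frac{p_B!\;q_B!}{(p_B+q_B-\abs B+1)!},
\end{equation}
where $\pi$ runs over the set partitions of $[m]$, $p_B=\sum_{v\in B}p_v$ and $q_B=\sum_{v\in B}q_v$.
\end{thm}

Nothing is lost by omitting the leaves: exactly $n-1-\sum p_v$ of them have bidegree $(1,0)$, and the others have bidegree $(0,1)$.

One would like to replace \eqref{eq:genus} and \eqref{eq:joint} by products as simple as \eqref{eq:cot}. Our last result shows that, unless $\mathrm{FP}=\#\mathrm P$, neither has a general replacement that can be evaluated in polynomial time.

\begin{thm}\label{thm:hard}
With input in unary, the following problems are $\#\mathrm P$-complete under polynomial-time Turing reductions:
\begin{enumerate}[\rm(a)]
\item given $n$ and $\lambda$, compute $\abs{\Cnl}$;
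\item given the pairs $(p_v,q_v)$, compute \eqref{eq:joint}, even if every $q_v$ equals $1$.
\end{enumerate}
\end{thm}

Sections~\ref{sec:main}--\ref{sec:hard} prove the four theorems in order, and the last section poses a problem. Throughout, if $G$ is a graph on a finite set $U$ of integers, then $L_G(v)$ is the set of neighbors of $v$ that are smaller than $v$. Any family of sets $L(v)\subseteq\set{u\in U:u<v}$ determines a unique graph on $U$. We write $xA$ for the set of edges joining a vertex $x$ to the elements of a set $A$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The idea is to rewire the graph so that the vertex requested by the search can be removed as though it were the largest one. Related moves, which exchange two consecutive labels, were used by Du and Yin \cite{DY} for trees and by Campion Loth and Rattan \cite{CLR} for monotone factorizations.

\subsection{Construction of the mapping $\Phi_S$}
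There are two steps.

\step{Step 1: Rotate at one vertex}
Let $G$ be a graph on $U$ and $x\in U$. Put $x_0=x$, and let $x_1<\cdots<x_k$ be the neighbors of $x$ that are larger than $x$; possibly $k=0$. Set
$$B_0=L_G(x),\qquad B_i=\bigl(L_G(x_i)\setminus\set x\bigr)\cup\set{x_i}\quad(1\le i\le k).$$
None of these sets contains $x$, and
\begin{equation}\label{eq:max}
B_0\subseteq\set{u:u<x},\qquad \max B_i=x_i\quad(1\le i\le k).
\end{equation}
Hence we can define a graph $G'$ on $U\setminus\set x$ by
$$L_{G'}(x_i)=B_{i-1}\quad(1\le i\le k),\qquad
L_{G'}(v)=L_G(v)\quad(v\ne x_0,\ldots,x_k).$$
The \emph{rotation} of $G$ at $x$ is the pair $\rot_x(G)=(B_k,G')$.

\step{Step 2: Follow the search}
Given $G\in\Gn$, put $G_0=G$ and, for $i=1,\ldots,n$,
$$v_i=S(A_1,\ldots,A_{i-1}),\qquad (A_i,G_i)=\rot_{v_i}(G_{i-1}).$$
Thus $A_i$ is a subset of $[n]\setminus\set{v_1,\ldots,v_i}$, the vertex set of $G_i$. Let $\Phi_S(G)$ be the graph on $[n]$ with edge set $v_1A_1\cup\cdots\cup v_nA_n$.

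\begin{ex}
Let $G$ have edges $12,13,23,24,15,45$, so that $\type_{loc}(G)=1^22^2$. Let $S$ be a traversal from $2$ that always takes the smallest admissible vertex. The rotations are as follows.
$$
\begin{array}{c|c|l|l|l}
i&v_i&B_0,\ldots,B_k&A_i&\text{edges of }G_i\\ \hline
1&2&\set1,\ \set{1,3},\ \set4&\set4&13,14,34,15,45\\
2&4&\set{1,3},\ \set{1,5}&\set{1,5}&13,15,35\\
3&1&\emptyset,\ \set3,\ \set{3,5}&\set{3,5}&35\\
4&3&\emptyset,\ \set5&\set5&\text{none}\\
5&5&\emptyset&\emptyset&\text{none}
\end{array}
$$
So $\Phi_S(G)$ has edges $24,14,45,13,15,35$, and $\type_S(\Phi_S(G))=1^22^2$.
\end{ex}

\subsection{Key properties of $\Phi_S$}

\begin{lem}\label{lem:key}
Let $\rot_x(G)=(A,G')$, and let $G^*$ be the graph $G'\cup xA$ on $U$.
\begin{enumerate}[\rm(a)]
\item The multiset of the numbers $\abs{L_G(v)}$ consists of $\abs A$ and the numbers $\abs{L_{G'}(v)}$. In particular, $G$ and $G^*$ have equally many edges.
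\item The components of $G$ and of $G^*$ have the same vertex sets.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because $\abs{B_i}=\abs{L_G(x_i)}$ for $0\le i\le k$.

For (b), put $x_{k+1}=x$ and $X=\set x\cup B_0\cup\cdots\cup B_k$. The edges of $G$ that point to $x_0,\ldots,x_k$ form a connected graph with vertex set $X$, since they include $xx_1,\ldots,xx_k$. In $G^*$ they are replaced by the edges $x_{i+1}B_i$ for $0\le i\le k$. These also form a connected graph with vertex set $X$, since they include the path $x_1\cdots x_kx$. All other edges are unchanged.
\end{proof}

If we run $S$ on $\Phi_S(G)$, we obtain the same $v_i$ and $A_i$ as in Step~2. This follows by induction on $i$: the edges $v_jA_j$ with $j<i$ have a previously visited end, and those with $j>i$ avoid $v_i$. Hence Lemma~\ref{lem:key}(a), applied $n$ times, proves (i).

Now let
$$H_i=G_i\cup v_1A_1\cup\cdots\cup v_iA_i\in\Gn.$$
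By Lemma~\ref{lem:key}(b), the components of $H_{i-1}$ and of $H_i$ have the same vertex sets. Since $H_0=G$ and $H_n=\Phi_S(G)$, this proves (ii).

\subsection{Construction of the inverse mapping}
Given $x$ and $(A,G')=\rot_x(G)$, start with $B=A$. As long as $B$ has an element larger than $x$, put $y=\max B$, set
$$L_G(y)=(B\setminus\set y)\cup\set x,$$
and replace $B$ by $L_{G'}(y)$. When this stops, set $L_G(x)=B$, and set $L_G(v)=L_{G'}(v)$ for all remaining $v$. By \eqref{eq:max}, the successive values of $B$ are $B_k,\ldots,B_0$, so the procedure recovers $G$.

From $\Phi_S(G)$ we find all $v_i$ and $A_i$ by running $S$. Starting from the graph $G_n$, which has no vertices, we then recover $G_{n-1},\ldots,G_0$. So $\Phi_S$ is an injection of the finite set $\Gn$ into itself, and hence a bijection.

\subsection{The restriction to trees}
We recall the map $\Phi_r$ of \cite[Section~3.1]{SZ}. Let $T$ be a tree on a set $U$ of integers, rooted at $r$, and let $\pa(v)$ be the parent of $v\ne r$. The edge from $v$ to its parent is \emph{good} if $v<\pa(v)$. Deleting the good edges leaves a set of increasing trees. Read each of them in postorder, taking children in increasing order, and regard the resulting word as a cycle. Let $\sigma$ be the product of these cycles. Then
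\begin{equation}\label{eq:sz}
\text{the parent of $v\ne r$ in $\Phi_r(T)$ is }\ \sigma\bigl(\max\set{v,\pa(v)}\bigr).
\end{equation}

\begin{lem}\label{lem:tree}
Let $\rot_r(T)=(A,T')$. Then $T'$ is a forest, and each of its components $T'_a$ contains exactly one vertex $a\in A$. Moreover,
$$\Phi_r(T)=rA\cup\bigcup_{a\in A}\Phi_a(T'_a).$$
\end{lem}

\begin{proof}
By Lemma~\ref{lem:key}, $T^*=T'\cup rA$ is a tree, which gives the first claim. We use the notation of Step~1 with $x_0=x_{k+1}=r$. Then
\begin{equation}\label{eq:Bi}
B_i=\set{v\ne r:\max\set{v,\pa(v)}=x_i}\qquad(0\le i\le k).
\end{equation}
Put $\pa^*(v)=x_{i+1}$ for $v\in B_i$, and $\pa^*(v)=\pa(v)$ for the other $v\ne r$. The map $v\mapsto\set{v,\pa^*(v)}$ is a bijection from $U\setminus\set r$ to the edges of $T^*$. By induction on the distance from $r$, it follows that $\pa^*$ is the parent map of $T^*$ rooted at $r$.

The new edges $x_{i+1}B_i$ of $T'$, where $i<k$, are good by \eqref{eq:max}. The replaced edges of $T$ were good except for $rx_1,\ldots,rx_k$. So the increasing trees of $T'$, rooted at $A$, are obtained from those of $T$ by deleting $r$. Let $\sigma'$ be the product of their cycles.

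The increasing tree of $T$ that contains $r$ has postorder word $w_1\cdots w_kr$, where $w_i$ is the postorder word of the subtree at $x_i$ and ends with $x_i$. Therefore
$$\sigma(x_i)=\sigma'(x_{i+1})\quad(0\le i<k),\qquad\sigma(x_k)=r,$$
and $\sigma=\sigma'$ outside $\set{x_0,\ldots,x_k}$.

Now apply \eqref{eq:sz} and \eqref{eq:Bi}. A vertex of $B_k=A$ has parent $r$ in $\Phi_r(T)$. A vertex $v\in B_i$ with $i<k$ has parent
$\sigma'(x_{i+1})=\sigma'(\max\set{v,\pa^*(v)})$.
Any other $v\ne r$ also has parent $\sigma'(\max\set{v,\pa^*(v)})$, because $\pa^*(v)=\pa(v)$ and the maximum is not one of the $x_i$. These are the parents in the trees $\Phi_a(T'_a)$.
\end{proof}

To prove (iii), let $G$ be a tree and $S$ a traversal from $r$. We claim that, for $1\le i\le n$, each component $C$ of $G_i$ is a tree with exactly one vertex $a(C)$ in $A_1\cup\cdots\cup A_i$, and that
$$\Phi_r(G)=v_1A_1\cup\cdots\cup v_iA_i\cup\bigcup_C\Phi_{a(C)}(C).$$
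For $i=1$ this is Lemma~\ref{lem:tree}. If it holds for some $i<n$, then $v_{i+1}=a(C)$ for some $C$, because $S$ is a traversal. The next rotation changes only $C$, and Lemma~\ref{lem:tree} applied to $C$ gives the claim for $i+1$. The case $i=n$ is (iii). This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Further properties of the mapping $\Phi_S$}
Fix a set of roots $R\subseteq[n]$. Let $S$ visit $R$ first, and afterwards visit a neighbor of a visited vertex whenever it can. By (i) and (ii), $\Phi_S$ permutes the forests with exactly one root in each component, and on these forests $S$ orients every edge towards the roots. This is the bijection anticipated in \cite{Wag}.

Counting connected graphs by following a search is classical \cite{GW,Spe}. Theorem~\ref{thm:main} makes that method available for local indegrees, and yields a formula without signs.

\begin{cor}
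We have
$$\abs{\Cnl}=\sum_\alpha\sum_c\binom{n-1}{c_1,\ldots,c_n}\prod_{i=1}^n\binom{h_i}{\alpha_i-c_i},$$
where $\alpha$ runs over the arrangements of $\lambda$, and $c$ runs over the sequences of nonnegative integers with sum $n-1$ such that $h_i:=c_1+\cdots+c_{i-1}-i+1\ge0$ for $1\le i\le n$.
\end{cor}

\begin{proof}
Fix a traversal $S$ from $1$. By Theorem~\ref{thm:main} we may count the connected graphs with $\type_S=\lambda$. Put $C_i=A_i\setminus(A_1\cup\cdots\cup A_{i-1})$ and $c_i=\abs{C_i}$. A graph is connected exactly when $v_i\in A_1\cup\cdots\cup A_{i-1}$ for all $i\ge2$, that is, when all $h_i\ge0$. Such a graph is specified by distributing $2,\ldots,n$ among the sets $C_i$, and then choosing each $A_i\setminus C_i$ as an arbitrary subset of the $h_i$-element set $(A_1\cup\cdots\cup A_{i-1})\setminus\set{v_2,\ldots,v_i}$.
\end{proof}

\begin{rmk}
For a traversal on $[4]$, no bijection satisfying (i) can also preserve $2$-connectivity. Indeed, the cycle $(1,3,2,4)$ has local indegree sequence $2^2$, whereas every traversal of a $4$-cycle gives $1^22^1$.
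\end{rmk}

\section{Proof of Theorem \ref{thm:genus}}\label{sec:genus}

As in Wright's enumeration of connected graphs \cite{Wri}, we express the generating function for each $g$ through the one for trees. Let $\delta$ be the derivation of $\mathcal R$ with
$$\delta y_j=y_j+\frac{y_0\,y_{j+1}}{1-y_1}.$$
Put $W_0=y_0(1-y_1)$, write $R_g=W_g/(1-y_1)$, and for $g\ge1$ define
\begin{equation}\label{eq:rec}
W_g=\sum_{i\ge2}y_i\,[\eta^gu^i]\exp\Biggl(\;\sum_{\substack{0\le f<g,\ d\ge1\\(f,d)\ne(0,1)}}
\frac{\eta^{f+d-1}u^d}{d}\binom{\delta-1}{d-1}R_f\Biggr).
\end{equation}
Only finitely many terms contribute, since each summand in the exponent has positive degree in $\eta$.

If $y_j$ is given degree $j-1$, then $W_g$ is homogeneous of degree $g-1$. Indeed, $\delta$ preserves degrees. A term of \eqref{eq:rec} comes from pairs $(f_s,d_s)$ with $\sum d_s=i$ and $\sum(f_s+d_s-1)=g$, so by induction its degree is $i-1+\sum(f_s-1)=g-1$.

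Let $t_0,t_1,\ldots$ be indeterminates, and put
$$F_g(z)=\sum_{n\ge1}\frac{z^n}{n!}\sum_{\lambda\vdash n-1+g}\abs{\Cnl}\prod_{i\ge0}t_i^{e_i},
\qquad \phi(x)=\sum_{j\ge0}t_j\frac{x^j}{j!}.$$
Write $D=z\,d/dz$, $a=DF_0$ and $Y_j=z\phi^{(j)}(a)$.

\begin{lem}\label{lem:rec}
We have $a=z\phi(a)$, and $DF_g=R_g(Y_0,Y_1,\ldots)$ for all $g\ge0$.
\end{lem}

\begin{proof}
Deleting the vertex $n$ from a connected graph on $[n]$ does not change the other indegrees. Suppose that the remaining components have $n_s$ vertices and cyclomatic numbers $f_s$, and were joined to $n$ by $d_s\ge1$ edges. These edges can be chosen in $\prod\binom{n_s}{d_s}$ ways, the vertex $n$ has indegree $\sum d_s$, and the graph has cyclomatic number $\sum(f_s+d_s-1)$. The exponential formula gives
$$\sum_g\eta^gDF_g=z\sum_jt_j\,[u^j]\exp\Biggl(\sum_{f\ge0,\ d\ge1}\eta^{f+d-1}u^d\binom DdF_f\Biggr).$$
The pair $(f,d)=(0,1)$ contributes the factor $e^{ua}$, and $z\sum_jt_j[u^j]\,u^ie^{ua}=Y_i$. Hence
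\begin{equation}\label{eq:master}
\sum_g\eta^gDF_g=\sum_iY_i\,[u^i]\exp\Biggl(\sum_{(f,d)\ne(0,1)}\frac{\eta^{f+d-1}u^d}{d}\binom{D-1}{d-1}DF_f\Biggr).
\end{equation}
Setting $\eta=0$ gives $a=Y_0=z\phi(a)$. Thus $Da=Y_0/(1-Y_1)$ and $DY_j=Y_j+Y_{j+1}Da$, so the substitution $y_j\mapsto Y_j$ turns $\delta$ into $D$.

For $g\ge1$, take the coefficient of $\eta^g$ in \eqref{eq:master}. The term $i=0$ vanishes, the term $i=1$ is $Y_1DF_g$, and the terms $i\ge2$ involve only the $F_f$ with $f<g$. By induction and \eqref{eq:rec}, we get $(1-Y_1)DF_g=W_g(Y_0,Y_1,\ldots)$.
\end{proof}

Since $a=z\phi(a)$, Lagrange inversion \cite{Ges} gives
$$[z^m]\frac{f(a)}{1-z\phi'(a)}=[x^m]\,f(x)\phi(x)^m$$
for every power series $f$. Therefore
$$[z^n]\frac{Y_{j_1}\cdots Y_{j_k}}{1-Y_1}=[x^{n-k}]\,\phi^{(j_1)}(x)\cdots\phi^{(j_k)}(x)\,\phi(x)^{n-k}$$
for $k\le n$, and the left side vanishes for $k>n$. If $\sum(j_s-1)=g-1$, then $\abs\lambda-\sum j_s=n-k$, so the coefficient of $\prod t_i^{e_i}$ on the right is
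$$\sum_\alpha\frac{(\alpha_1)_{j_1}\cdots(\alpha_k)_{j_k}}{\alpha_1!\cdots\alpha_n!}
=\frac{n!}{\prod e_i!\,(i!)^{e_i}}\,\av{y_{j_1}\cdots y_{j_k}}.$$
By homogeneity this applies to every monomial of $W_g$. The coefficient of $z^n\prod t_i^{e_i}$ in $DF_g$ is $\abs{\Cnl}/(n-1)!$, so Lemma~\ref{lem:rec} gives \eqref{eq:genus}.

For fixed $g$, the series $W_g$ involves a fixed set of variables $y_0,\ldots,y_J$ and has $O(n)$ monomials with at most $n$ factors. If $k=\sum m_j\le n$ and $\alpha$ is any one arrangement, then
$$\av{y_0^{m_0}\cdots y_J^{m_J}}=\frac{(n-k)!\prod m_j!}{n!}\,[u_0^{m_0}\cdots u_J^{m_J}]\prod_{s=1}^n\Bigl(1+\sum_{j=0}^J(\alpha_s)_j\,u_j\Bigr).$$
This product can be expanded in polynomial time, which finishes the proof. \qed

\begin{ex}
For $n=4$ and $\lambda=1^22^1$ we have $N(n,\lambda)=9$, and \eqref{eq:uni} equals $18(\frac13+\frac16)=9$. For each of $2^2$ and $1^13^1$ it equals $3$. Together these are the $15$ connected graphs with four vertices and four edges.
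\end{ex}

\section{Proof of Theorem \ref{thm:joint}}\label{sec:joint}

Let $t_{ij}$ be an indeterminate if $(i,j)$ is one of the pairs $(p_v,q_v)$. Put $t_{10}=t_{01}=1$ and all other $t_{ij}=0$, and write
$$H(x,y)=\sum_{i,j}t_{ij}\frac{x^iy^j}{i!\,j!}=x+y+V(x,y).$$
All series in this section are formal in the indeterminates $t_{ij}$, with polynomial coefficients. We use the following form of Lagrange inversion \cite{Ges}. If $\psi(\xi)$ vanishes when the indeterminates are zero, then $\rho=\xi+\psi(\rho)$ has a unique solution $\rho$, and
\begin{equation}\label{eq:lag}
f(\rho)\,\frac{\partial\rho}{\partial\xi}=\sum_{k\ge0}\frac1{k!}\frac{\partial^k}{\partial\xi^k}\bigl(f(\xi)\psi(\xi)^k\bigr)
\end{equation}
for every polynomial $f$.

The \emph{weight} of an oriented tree is the product of the $t_{ij}$ over the bidegrees $(i,j)$ of its vertices. Let $\omega_n$ be the sum of the weights of the locally oriented trees on $[n]$, and put
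$$E=E(z)=\sum_{n\ge2}\omega_n\frac{z^{n-1}}{(n-1)!}.$$

\begin{lem}\label{lem:period}
We have $E=z+\psi(E)$, where
$$\psi(\xi)=\sum_{k\ge1}\frac{(-1)^{k-1}}{k!}\frac{d^k}{d\xi^k}\int_0^\xi V(x,\xi-x)^k\,dx.$$
\end{lem}

\begin{proof}
It suffices to prove this for each real $z>0$. Give the vertices of a labeled tree distinct heights in $[0,z]$, and orient every edge upwards. The \emph{total weight} of a family of trees is obtained by integrating the weight over the heights, dividing by $n!$, and summing over the trees on $[n]$ in the family and over $n$. By Fubini's theorem, total weights obey the product and exponential formulas for labeled structures.

For any fixed distinct heights, the weights of the trees on $[n]$ sum to $\omega_n$, as we see by relabeling the vertices in order of height. So the rooted trees whose root has a prescribed height $s$, over which we do not integrate, have total weight $\sum n\omega_nz^{n-1}/n!=E$. This does not depend on $s$.

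Let $a(s)$ be the total weight of the rooted trees with root below $s$, where the outdegree of the root is increased by one. Let $b(s)$ be that of the rooted trees with root above $s$, where the indegree of the root is increased by one. Each monomial in the indeterminates comes from finitely many trees. Its coefficient in $a$ or $b$ is a polynomial in $s$, and the constant terms are $s$ and $z-s$.

A tree with root at height $s$ decomposes into a set of trees of the first kind and a set of trees of the second kind. Therefore
\begin{equation}\label{eq:ham}
H(a,b)=E,\qquad a'=H_y(a,b),\qquad b'=-H_x(a,b),\qquad a(0)=b(z)=0.
\end{equation}

The series $R=a+b$ has constant term $z$, so it is invertible. Put $\theta=a/R$; then $\theta(0)=0$ and $\theta(z)=1$. With $U(\rho,\vartheta)=V(\rho\vartheta,\rho(1-\vartheta))$, the equations \eqref{eq:ham} give $R+U(R,\theta)=E$ and
$$R^2\theta'=a'b-ab'=aH_x+bH_y=R\,\bigl(1+U_\rho(R,\theta)\bigr).$$
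Let $\rho(\xi,\vartheta)$ be the solution of $\rho=\xi-U(\rho,\vartheta)$. Then $R=\rho(E,\theta)$ and $\rho_\xi=1/(1+U_\rho)$, so
$$\rho(E,\theta)\,\rho_\xi(E,\theta)\,\theta'=1.$$
Since $E$ does not depend on $s$, integration over $0\le s\le z$ yields
$$z=\int_0^1\rho(E,\vartheta)\,\rho_\xi(E,\vartheta)\,d\vartheta.$$
By \eqref{eq:lag} with $f(\xi)=\xi$, we have
$$\rho\rho_\xi=\sum_{k\ge0}\frac{(-1)^k}{k!}\frac{\partial^k}{\partial\xi^k}\bigl(\xi\,U(\xi,\vartheta)^k\bigr).$$
Finally, $\int_0^1\xi\,U(\xi,\vartheta)^k\,d\vartheta=\int_0^\xi V(x,\xi-x)^k\,dx$. Hence $z=E-\psi(E)$.
\end{proof}

By Lemma~\ref{lem:period} and \eqref{eq:lag} with $f=1$,
\begin{equation}\label{eq:Eprime}
E'(z)=\sum_{k\ge0}\frac1{k!}\frac{d^k}{dz^k}\psi(z)^k.
\end{equation}
Substitute $t_{ij}=i!\,j!\sum\varepsilon_v$, where the sum is over the $v$ with $(p_v,q_v)=(i,j)$. Then $V=\sum_v\varepsilon_vx^{p_v}y^{q_v}$. For a nonempty set $B\subseteq[m]$, put $d_B=p_B+q_B-\abs B+1$. By the beta integral, the coefficient of $\prod_{v\in B}\varepsilon_v$ in $\psi(z)$ is
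$$(-1)^{\abs B-1}\,p_B!\,q_B!\,\frac{z^{d_B}}{d_B!}.$$
Every set partition $\pi$ of $[m]$ satisfies $\sum_{B\in\pi}d_B=n-2+\abs\pi$. So the coefficient of $\varepsilon_1\cdots\varepsilon_m$ on the right of \eqref{eq:Eprime} is $z^{n-2}/(n-2)!$ times the sum over $\pi$ in \eqref{eq:joint}. On the left it is $z^{n-2}/(n-2)!$ times $\prod e_{ij}!\,(i!\,j!)^{e_{ij}}$ times the required number of trees. This proves the theorem. \qed

\begin{ex}
For the pairs $(2,0),(2,0),(0,2)$ we have $n=5$, and \eqref{eq:joint} gives $(720-640+48)/16=8$. These trees are the paths spelling the $16$ up-down permutations of $[5]$, taken up to reversal.
\end{ex}

\begin{rmk}
The system \eqref{eq:ham} consists of Hamilton's equations with energy $E$, and Lemma~\ref{lem:period} computes the time needed to travel from one axis to the other. Oriented trees weighted by linear extensions also occur in Hamiltonian perturbation theory; see \cite{KKKL}.
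\end{rmk}

\section{Proof of Theorem \ref{thm:hard}}\label{sec:hard}

Both problems count graphs with a property that can be checked in polynomial time, so both are in $\#$P. To prove hardness we count modulo many primes, as Brightwell and Winkler \cite{BW} did for linear extensions.

An instance of \emph{numerical $3$-dimensional matching} consists of three lists of $K$ positive integers and a target $\tau$. Let $M$ be the number of partitions of the $3K$ entries into triples with sum $\tau$, each having one entry from each list. Bosboom et al.\ \cite[Section~2]{Bos} proved that counting the solutions is $\#$P-hard for input in unary, even if the first list has no repetitions. We regard equal entries as distinguishable; in their setting this only multiplies the count by the factorials of the multiplicities. We may assume that all entries are less than $\tau$ and that their sum is $K\tau$, since otherwise $M=0$.

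It suffices to compute $M$ modulo a given prime $P>8\tau+3K$ in time polynomial in $P$. Indeed, the first $2K$ such primes are polynomially bounded, and their product exceeds $K!^2\ge M$.

Add $\tau$, $2\tau$ and $P-1-4\tau$ to the entries of the first, second and third list respectively. This gives positive integers $w_1,\ldots,w_{3K}$ with sum $K(P-1)$. Write $w_B=\sum_{v\in B}w_v$, and call a set partition of $[3K]$ \emph{balanced} if $w_B=P-1$ for every block $B$.

\begin{lem}\label{lem:bal}
There are exactly $M$ balanced partitions, and each consists of $K$ triples.
\end{lem}

\begin{proof}
A balanced partition has $K$ blocks. Two weights from the third list sum to more than $P$, so every block has exactly one of them. The rest of a block has weight less than $4\tau$, so it has at most one, and hence exactly one, weight from the second list. What remains has weight less than $2\tau$, so it is a single weight from the first list. Such a triple has weight $P-1$ exactly when the original entries sum to $\tau$.
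\end{proof}

\step{Proof of (a)}
Let $\lambda=1^{e_1}2^{e_2}\cdots$ have parts $w_1,\ldots,w_{3K}$, and let
$$Z(n)=\sum\prod_{v=1}^{3K}(x_v)_{w_v},$$
summed over all sequences of distinct $x_1,\ldots,x_{3K}\in\set{0,\ldots,n-1}$. The vertex $x+1$ can choose $w$ smaller neighbors in $\binom xw$ ways. So $Z(n)$ is $\prod_{i\ge1}e_i!\,(i!)^{e_i}$ times the number of graphs on $[n]$ with local indegree sequence $\lambda$. For $n\ge1$, adding a vertex $n+1$ adjacent to all the others is a bijection from these graphs to $\mathcal C_{n+1,\lambda\cup(n)}$. Thus an oracle for (a) computes $Z(n)$; also $Z(0)=0$.

M\"obius inversion on the lattice of set partitions of $[3K]$ gives
$$Z(jP)\equiv\sum_\pi j^{\abs\pi}\prod_{B\in\pi}(-1)^{\abs B-1}(\abs B-1)!\;s_B\pmod P,
\qquad s_B=\sum_{x=0}^{P-1}\prod_{v\in B}(x)_{w_v}.$$
The summand of $s_B$ is a monic integer polynomial of degree $w_B$. Hence $s_B\equiv0$ if $w_B<P-1$, and $s_B\equiv-1$ if $w_B=P-1$. An unbalanced partition with at least $K$ blocks has a block with $w_B<P-1$. So, modulo $P$, the right side is a polynomial in $j$ of degree at most $K$, and by Lemma~\ref{lem:bal} the coefficient of $j^K$ is $(-2)^KM$. Therefore
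$$\sum_{j=0}^K(-1)^{K-j}\binom KjZ(jP)\equiv(-2)^KK!\,M\pmod P,$$
which determines $M$ modulo $P$.

\step{Proof of (b)}
Take $(p_v,q_v)=(w_v,1)$, so that $n-2=K(P-1)$. By Theorem~\ref{thm:joint}, an oracle for (b) computes the integer
$$\Sigma=\sum_\pi(-1)^{3K-\abs\pi}\,(KP-K+\abs\pi)!\prod_{B\in\pi}\frac{\abs B!}{w_B+1}.$$
Since $P>3K$, the $P$-adic valuation of $(KP-K+\abs\pi)!$ is $K$ if $\abs\pi\ge K$, and $K-1$ otherwise. Since $w_B+1<P^2$, the valuation of the product is $-c$, where $c$ is the number of blocks with $P\mid w_B+1$.

Each of these $c$ blocks has weight at least $P-1$. So $c\le K$, with equality exactly when $\pi$ is balanced. If $\abs\pi<K$, then $c\le K-2$: otherwise $c=\abs\pi=K-1$, and $P$ would divide $\sum_B(w_B+1)=KP-1$. Thus every unbalanced term has positive valuation, and
$$\Sigma\equiv6^K\,\frac{(KP)!}{P^K}\,M\pmod P.$$
The coefficient of $M$ is prime to $P$. This completes the proof. \qed

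\begin{rmk}
In the trees used in (b), the vertex $n$ is a leaf and is the only sink. Deleting it is a bijection onto the trees on $[n-1]$ with indegree sequence $(w_v)$ and outdegree sequence $1^{n-2}$. After reversing the labels, these are increasing trees. So it is also $\#$P-complete to count trees with separately prescribed indegree and outdegree sequences, or increasing trees with a prescribed multiset of numbers of children.
\end{rmk}

\section{An open problem}

The proof of Theorem~\ref{thm:main} is bijective, but those of Theorems~\ref{thm:genus} and~\ref{thm:joint} are not. Since $\sum_Bd_B=n-2+\abs\pi$, each term of the sum in \eqref{eq:joint} is, up to sign, a multinomial coefficient times $\prod_Bp_B!\,q_B!$. It therefore counts a simple family of objects.

\step{Open problem}
Prove \eqref{eq:joint} by a sign-reversing involution on these objects.

\end{document}
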